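\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\p}[2]{\{#1, \ldots, #2\}}
\newcommand{\pij}{\p{i}{j}}

\begin{document}

\title{A Simpler Quadratic Algorithm for Bottleneck Non-crossing Matchings
of Points in Convex Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bottleneck non-crossing matching joins a set of points in pairs by disjoint
segments, with the longest segment as short as possible. Savi\'c and
Stojakovi\'c showed that for $n$ points in convex position such a matching can
be found in $O(n^2)$ time. We give a short proof of this result. Our algorithm
is the standard cubic dynamic program, with its splits restricted by a list of
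at most $5n$ pairs of points. Membership in the list is decided by a constant
number of comparisons of distances.
\end{abstract}

\section{Introduction}

Consider a planar set $P$ of $n$ points, with $n$ even. In this paper, a
\emph{matching} of $P$ is a partition of $P$ into pairs such that the segments
joining the pairs are disjoint. The \emph{value} $bn(M)$ of a matching $M$ is
the length of its longest segment, and a matching of the smallest possible
value is a \emph{bottleneck matching}.

\subsection{Related work}

Chang, Tang and Lee~\cite{ctl} studied the version of the problem in which
crossings are permitted, and solved it in $O(n^2)$ time by showing that a graph
with $O(n)$ edges contains an optimal solution. Katz and Sharir~\cite{ks} give
a faster algorithm for that version.

Abu-Affash, Carmi, Katz and Trabelsi~\cite{ackt} proved that the non-crossing
problem is NP-hard, and gave an $O(n^3)$-time dynamic program for points in
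convex position. Savi\'c and Stojakovi\'c~\cite{ss} lowered the time for convex
position to $O(n^2)$. They later adapted their approach to red-blue
matchings~\cite{ssb}, and Mantas, Savi\'c and Schrezenmaier~\cite{mss}
considered other objective functions. We know of no proof of the quadratic
bound other than by the approach of~\cite{ss}.

That approach groups the diagonals of a matching into \emph{cascades}, and shows
that some bottleneck matching has either at most one cascade or exactly three.
A special dynamic program treats the first case and marks certain diagonals as
\emph{necessary}. For the second case, a separate search runs over the necessary
diagonals with turning angle at most $2\pi/3$. To bound their number, these
diagonals are assigned a \emph{polarity}, by an argument about three regions
bounded by circular arcs and the parity of the number of points in them.

\subsection{Matchings of convex point sets and our results}

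From now on, $P$ is the vertex set of a convex polygon $\mathcal{P}$, so no
three points of $P$ are collinear. We assume $n \geq 4$ and number the points
$v_0, \ldots, v_{n-1}$ counterclockwise, which takes $O(n \log n)$ time if the
order is not given. Indices are arbitrary integers, with $v_{i+n} = v_i$, and
$(i,j)$ stands for the pair of points $v_i, v_j$. The pairs $(i,i+1)$ are the
\emph{edges}. For $i < j < i+n$, we call the sequence of points $\pij$ an
\emph{arc}.

Two segments with distinct endpoints in $P$ cross exactly when their endpoints
alternate around $\mathcal{P}$. So, if a matching contains $(i,j)$, then the
points on each side of $(i,j)$ are matched among themselves. It follows that a
matching of an arc $\pij$ either contains $(i,j)$ or splits into matchings of
two shorter arcs $\p{i}{k}$ and $\p{k+1}{j}$. Trying every $k$ for every arc is,
in essence, the cubic algorithm of~\cite{ackt}.

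We define a set of at most $5n$ pairs, called \emph{links}, and show that it is
enough to try a split only when $(i,k)$ or $(k+1,j)$ is a link. This gives the
main result of~\cite{ss} by a different algorithm: a bottleneck matching of $P$
can be computed deterministically in $O(n^2)$ time
(Theorem~\ref{thm:Main}). The proof is self-contained. It needs no cascades,
necessary diagonals or polarity, and the algorithm has no second search and
computes no angles.

Several ingredients come from earlier work. From~\cite{ss} we take the turning
angle, the threshold $2\pi/3$, and the plan of isolating $O(n)$ pairs by means
of angles of size $\pi/3$. Our Lemmas~\ref{lem:FewLinks} and~\ref{lem:Turning}
do the job of the polarity lemmas there. Choosing a lexicographically smallest
matching and exchanging two of its pairs is a standard device when crossings
are permitted, see for example~\cite{bms}. Restricting the splits of an interval
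dynamic program to a short list is known from RNA folding~\cite{btzz,wzz}. What
we add is the definition of links, and the observation that a single recurrence,
applied at both ends of an arc, then covers every case.

\section{Structure of a bottleneck matching}

We say that a point is \emph{near} an edge $e$ if its distances to both
endpoints of $e$ are at most the length of $e$. A pair of points of $P$ is a
\emph{link} if one of the two points is near an edge incident to the other.
Every edge is a link, because its endpoints are near it. All remaining pairs
are \emph{non-links}.

\begin{lemma}
\label{lem:FewLinks}
There are at most $5n$ links.
\end{lemma}
\begin{proof}
Fix a point $v_j$. The edges not incident to $v_j$ subtend angles at $v_j$ that
add up to the interior angle of $\mathcal{P}$ at $v_j$, which is less than
$\pi$. If $v_j$ is near such an edge, then that edge is a longest side of the
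triangle it forms with $v_j$, so it subtends an angle of at least $\pi/3$.
Hence $v_j$ is near at most two such edges, and they give at most four links.
Apart from these at most $4n$ pairs, the only links are the $n$ edges.
\end{proof}

For each matching of $P$, list the lengths of its segments in non-increasing
order. For the rest of the paper, let $M$ be a matching whose list is
lexicographically smallest. Then $M$ is a bottleneck matching. We will show that
its non-links are nested.

The \emph{turning angle} $\tau(i,j)$ of an arc $\pij$ is the sum of the exterior
angles of $\mathcal{P}$ at $v_{i+1}, \ldots, v_{j-1}$. Each pair of points is the
pair of endpoints of two arcs, its \emph{sides}.

\begin{lemma}
\label{lem:Turning}
If $\pij$ is a side of a non-link of $M$, then $\tau(i,j) \geq 2\pi/3$.
\end{lemma}
\begin{proof}
Let $d = |v_iv_j|$. Since $(i,j)$ is not an edge, $v_{i+1}$ is matched in $M$ to
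some $v_k$ with $i+1 < k < j$.

We claim that $|v_xv_j| \geq d$ for some $x$ with $i < x < j$. Suppose not. Then
$|v_kv_j| < d$ and $|v_{i+1}v_j| < d$. As $v_j$ is not near the edge $(i,i+1)$,
we also have
\[
	|v_iv_{i+1}| < \max\{|v_iv_j|, |v_{i+1}v_j|\} = d.
\]
Replace the pairs $(i,j)$ and $(i+1,k)$ of $M$ by $(i,i+1)$ and $(k,j)$. This
creates no crossing, because every other pair of $M$ has both its points
strictly between $i+1$ and $k$, strictly between $k$ and $j$, or outside $\pij$.
We have removed a segment of length $d$, and both new segments are shorter than
$d$. So the list of lengths has decreased lexicographically, contrary to the
choice of $M$. This proves the claim.

Let $\alpha$ and $\beta$ be the interior angles of the convex polygon
$v_iv_{i+1} \ldots v_j$ at $v_i$ and $v_j$. The exterior angles of this polygon
add up to $2\pi$, so $\tau(i,j) = \alpha + \beta$. In the triangle $v_iv_xv_j$,
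the angles at $v_i$ and $v_j$ are at most $\alpha$ and $\beta$, respectively.
Since $|v_iv_j| \leq |v_xv_j|$, the angle at $v_x$ is at most the angle at
$v_i$. Therefore
\[
	2\alpha + \beta \geq \pi.
\]
The same argument, with the arc read from $j$ to $i$, gives
$\alpha + 2\beta \geq \pi$. Adding the two inequalities, we get
$\alpha + \beta \geq 2\pi/3$.
\end{proof}

\begin{lemma}
\label{lem:Nested}
There is an $r \in \p{0}{n-1}$ such that $M$ contains no two non-links $(a,b)$
and $(c,d)$ with $r \leq a < b < c < d < r+n$.
\end{lemma}
\begin{proof}
If $M$ has no non-links, any $r$ will do. Otherwise, among all sides of
non-links of $M$, choose a side $\p{s}{t}$ with the fewest points. Set
$r = s+1$, shifting the indices by a multiple of $n$ so that $0 \leq r < n$.

In the range $\p{r}{r+n-1}$, the pair $(s,t)$ appears as $(t,s+n)$. Any other
non-link of $M$ does not cross this pair, and by the choice of $\p{s}{t}$ it
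does not lie strictly between $s$ and $t$. So it lies strictly between $t$ and
$s+n$. Thus, if $(a,b)$ and $(c,d)$ were as in the statement, neither could be
$(t,s+n)$, and the arcs $\p{s}{t}$, $\p{a}{b}$ and $\p{c}{d}$ would be pairwise
disjoint. By Lemma~\ref{lem:Turning}, their turning angles would add up to at
least $2\pi$. This is impossible, since the exterior angles of $\mathcal{P}$ add
up to $2\pi$, and the positive angle at $v_s$ is not counted.
\end{proof}

\section{Finding a bottleneck matching}

We compute a number $S[i,j]$ for every arc $\pij$ that has an even number of
points and satisfies $0 \leq i < j < 2n$. The splits we allow for this arc are
\[
	K(i,j) = \bigl\{\, k \in \{i+1, i+3, \ldots, j-2\} :
	(i,k) \text{ or } (k+1,j) \text{ is a link} \,\bigr\}.
\]
We set $S[i,i+1] = |v_iv_{i+1}|$, and for $j - i \geq 3$,
\begin{equation}
\label{eqn:S}
	S[i,j] = \min
	\begin{cases}
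		\max\{|v_iv_j|,\, S[i+1,j-1]\}, \\
		\max\{S[i,k],\, S[k+1,j]\}, \quad k \in K(i,j).
	\end{cases}
\end{equation}
Since we do not know the index $r$ of Lemma~\ref{lem:Nested},
Algorithm~\ref{alg:Main} takes the best of all $n$ possibilities.

\begin{algorithm}[ht]
	\caption{Bottleneck matching by links}
	\label{alg:Main}
	\begin{algorithmic}
		\State Test every point against every edge, and list the links at each point.
		\State $S[i,i+1] \leftarrow |v_iv_{i+1}|$ for all $i \in \p{0}{2n-2}$
		\For{$m = 3, 5, \ldots, n-1$}
			\For{$i = 0, 1, \ldots, 2n-1-m$}
				\State Compute $S[i,i+m]$ by~(\ref{eqn:S}).
			\EndFor
		\EndFor
		\State \Return $\min\{S[r,r+n-1] : 0 \leq r < n\}$
	\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:Main}
For $n$ points in convex position, with $n$ even, Algorithm~\ref{alg:Main}
returns the value of a bottleneck matching in $O(n^2)$ time. A bottleneck
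matching itself can be found within the same time.
\end{theorem}
\begin{proof}
Each option in~(\ref{eqn:S}) either encloses a matching of $\p{i+1}{j-1}$ by the
pair $(i,j)$, or joins matchings of two disjoint arcs. Neither operation creates
a crossing. By induction, $S[i,j]$ is the value of some matching of $\pij$, and
so the output is at least $bn(M)$.

For the opposite inequality, take $r$ from Lemma~\ref{lem:Nested}. Call an arc
$\pij$ with $r \leq i < j < r+n$ \emph{closed} if $M$ matches its points among
themselves. We show that $S[i,j] \leq bn(M)$ for every closed arc, by induction
on $j-i$. If $j = i+1$, then $(i,j) \in M$ and the claim holds, so let
$j - i \geq 3$.

If $(i,j) \in M$, then $\p{i+1}{j-1}$ is closed, and the first option
in~(\ref{eqn:S}) is at most $bn(M)$. Otherwise, $M$ contains pairs $(i,b)$ and
$(c,j)$ with $i < b < c < j$. By Lemma~\ref{lem:Nested}, at least one of them is
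a link. Put $k = b$ if $(i,b)$ is a link, and $k = c-1$ if it is not. Then
$\p{i}{k}$ and $\p{k+1}{j}$ are both closed, and $k \in K(i,j)$, so the option
for $k$ is at most $bn(M)$. This completes the induction. The arc $\p{r}{r+n-1}$
is closed, hence the output is exactly $bn(M)$.

It remains to bound the time. The links are listed in $O(n^2)$ time. Let
$\deg(i)$ be the number of links at $v_i$. By scanning the lists of $v_i$ and
$v_j$, we evaluate~(\ref{eqn:S}) in $O(1 + \deg(i) + \deg(j))$ time. For a fixed
$m$, each point is the first point of at most two arcs and the last point of at
most two, so by Lemma~\ref{lem:FewLinks} the inner loop takes $O(n)$ time. There
are fewer than $n$ values of $m$, which gives $O(n^2)$ time in total.

Finally, we store with each entry an option that attains the minimum
in~(\ref{eqn:S}). Following these options from the returned entry produces a
matching of value $bn(M)$ in $O(n)$ further time.
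\end{proof}

The algorithm uses $O(n^2)$ space. It only compares distances, so it can work
with their squares throughout. Equal distances need no special treatment.

\end{document}
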